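\documentclass[a4paper,twoside]{article}
\usepackage{a4,amssymb,amsmath,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{openprob}[thm]{Open problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvg}{div}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Xhat}{{\widehat{X}}}
\newcommand{\Bhat}{{\widehat{B}}}
\newcommand{\uhat}{{\hat{u}}}
\newcommand{\Om}{\Omega}
\newcommand{\Omhat}{\Om^\wedge}
\newcommand{\Np}{N^{1,p}}
\newcommand{\loc}{_{\rm loc}}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

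\title{Isometric extensions of Newtonian Sobolev functions\\
from noncomplete metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
Under the assumptions of doubling and a $p$-Poincar\'e inequality,
Bj\"orn and Bj\"orn extended Newtonian functions from a metric space to its
completion, with the minimal $p$-weak upper gradient growing by at most a
constant factor. They asked whether it can actually grow. We show that it
cannot if the space is rectifiable or completely metrizable, and that every
function, not just a representative, then extends. This covers all measurable
subsets of weighted $\R^n$ satisfying the assumptions, and all $1\le p<\infty$.
In general the gradient can grow, both on nonmeasurable subsets of the plane
and on spaces with a Radon measure. We also characterize arbitrary removable
sets of measure zero in weighted $\R^n$.

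\bigskip\noindent
\emph{Key words and phrases}: completion, minimal weak upper gradient,
Newtonian space, noncomplete metric space, Poincar\'e inequality,
quasicontinuity, removable set.}

\section{Introduction}

The completion $\Xhat$ of a metric measure space $X=(X,d,\mu)$ can contain many
more curves than $X$, even though the added points carry no measure. We
investigate whether these curves affect minimal $p$-weak upper gradients when
$X$ itself supports a Poincar\'e inequality. Throughout, $1\le p<\infty$. The
following terminology is taken from \cite{BBsemi} and \cite{BBL}.

\begin{deff}
Let $\Om\subset X$ be open. The \emph{doubling property holds within} $\Om$ if
$\mu(2B)\le C\mu(B)$ for all balls $B\subset\Om$. The \emph{$p$-Poincar\'e
inequality holds within} $\Om$ if, for some $C$ and $\lambda\ge1$,
\[
 \fint_B|u-u_B|\,d\mu\le Cr_B\biggl(\fint_{\lambda B}g^p\,d\mu\biggr)^{1/p}
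\]
whenever $B\subset\Om$ is a ball of radius $r_B$, $u$ is integrable on
$\lambda B$ and $g$ is an upper gradient of $u$ there. Such a property is
\emph{local} if it holds within a neighbourhood of each point, \emph{semilocal}
if it holds within each ball, and \emph{global} if it holds within $X$.
\end{deff}

Write $\Omhat$ for the largest open subset of $\Xhat$ whose trace on $X$ is
$\Om$. Suppose that both properties hold within a ball containing $\Om$, and
that $p>1$. Bj\"orn--Bj\"orn~\cite[Theorems~1.2 and~4.1]{BB} proved that for
every $u$ in the Dirichlet space $D^p(\Om)$ there is $\uhat\in D^p(\Omhat)$ with
\begin{equation}\label{eq-old}
 \uhat=u\quad C_p^X\text{-q.e.\ in }\Om
 \qquad\text{and}\qquad g_\uhat\le A_0g_u\quad\text{a.e.\ in }\Om,
\end{equation}
where $A_0$ depends on $p$ and on the doubling and Poincar\'e constants. The
case $p=1$ is due to Bj\"orn--Bj\"orn--Lahti~\cite[Theorem~1.2]{BBL}. Both
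papers also treat $\Om=X$ under global assumptions. Earlier extension results
are in Koskela~\cite{Ko} and \cite[Lemma~8.2.3]{HKST}.

In \cite{BB} and \cite{BBL}, the equality $\uhat=u$ is obtained everywhere if
$\Om$ is $p$-path open in $\Xhat$, and $A_0=1$ if $\Om$ is $p$-path almost open.
These conditions say that the preimage of $\Om$ under $p$-almost every curve is
open, respectively the union of an open set and a null set. Whether $A_0>1$ is
ever needed is Open problem~4.4 in \cite{BB}, and the question is repeated in
\cite{BBL}. We answer it, and show that the answer depends on the space.

We call $X$ \emph{rectifiable} if it is covered, up to a null set, by countably
many compact sets $K$, each having a bi-Lipschitz embedding $\Phi$ into some
$\R^n$, $n\ge1$, such that $\Phi_*(\mu|_K)$ is absolutely continuous with
respect to Lebesgue measure. Every Lebesgue measurable $X\subset\R^n$ with
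$d\mu=w\,dx$ is rectifiable.

\begin{thm}\label{thm-main}
Let the doubling property and the $p$-Poincar\'e inequality hold within the open
set $\Om\subset X$. Assume one of the following conditions:
\begin{enumerate}
\item[\rm(a)] $X$ is rectifiable;
\item[\rm(b)] $X$ is completely metrizable, i.e.\ a $G_\delta$ subset of $\Xhat$;
\item[\rm(c)] $X$ is a Borel subset of $\Xhat$, and all $\mathbf\Sigma^1_2$ sets
are universally measurable;
\item[\rm(d)] $\mu$ is a Radon measure, and every function on $\Om$ with an upper
gradient in $L^p\loc(\Om)$ is measurable.
\end{enumerate}
Then for every $u\in D^p(\Om)$ there is $\uhat\in D^p(\Omhat)$ such that
\[
 \uhat=u\quad\text{everywhere in }\Om
 \qquad\text{and}\qquad g_\uhat=g_u\quad\text{a.e.\ in }\Om .
\]
\end{thm}

Theorem~\ref{thm-ext} below is a version with weaker local assumptions. As an
illustration, let $X=\R^2\setm(N\times N)$, where $N\subset\R$ is a dense
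$G_\delta$ null set. This space contains almost every line parallel to an axis,
and so supports a $1$-Poincar\'e inequality. By Baire's theorem it contains no
segments in other directions, and it is not $p$-path almost open. Nevertheless
$g_u=|\nabla u|$ on $X$.

Each of (a)--(c) implies (d). The next result shows that neither half of (d) can
be removed.

\begin{thm}\label{thm-counter}
There are spaces $X$ with a globally doubling measure, supporting a global
$1$-Poincar\'e inequality, which have the following properties for all $p$.
\begin{enumerate}
\item[\rm(i)] Given $A>1$, $X$ is a nonmeasurable subset of\/ $\R^2=\Xhat$,
every function with a locally integrable upper gradient is measurable, and some
linear function $u$ has $g_u\le1/A$ and $g_\uhat=1$ a.e.
\item[\rm(ii)] The measure $\mu$ is Radon, and some Lipschitz function $u$ has
$g_u\le1$ and $g_\uhat=\sqrt2$ a.e. Moreover, $C_p^X$ is not an outer capacity,
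and some function in $\Np(X)$ is not quasicontinuous and has no extension in
$\Np(\Xhat)$.
\end{enumerate}
\end{thm}

Part (i) also settles the question, raised in \cite[Section~1]{BBL}, whether a
space satisfying these assumptions can be nonmeasurable in its completion. Both
examples are constructed in ZFC. The set-theoretic assumption in (c) follows from
Martin's axiom together with the negation of the continuum hypothesis
\cite{MS}. Thus, if ZFC is consistent, it cannot provide a Borel counterexample.
We do not know whether that assumption can be dropped from (c).

One application is a characterization of removable sets with no topological
restriction on the set.

\begin{cor}\label{cor-rem}
Let $d\mu=w\,dx$ be globally doubling and support a global $p$-Poincar\'e
inequality on $\R^n$. Let $\mu(E)=0$ and $X=\R^n\setm E$. Then the following are
equivalent:
\begin{enumerate}
\item[\rm(i)] every $u\in\Np(X)$ agrees a.e.\ with a function in $\Np(\R^n)$;
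\item[\rm(ii)] $X$ supports a global $p$-Poincar\'e inequality;
\item[\rm(iii)] every $u\in D^p(X)$ has an extension $\uhat\in D^p(\R^n)$ with
$g_\uhat=g_u$ a.e.
\end{enumerate}
\end{cor}

The equivalence of (i) and (ii) is due to Koskela~\cite[Theorem~C]{Ko} for closed
$E$, $w\equiv1$ and $p>1$. It was proved in \cite[Theorem~1.1]{BBL} for $p$-path
almost open $X$.

The proofs of \eqref{eq-old} use discrete convolutions, which is where the
constant is lost. We instead reroute almost every curve in $\Xhat$ through $X$ at
an arbitrarily small cost. The main difficulty is to find curves in $X$ at all,
since limits of curves may leave $X$ and path distances may be nonmeasurable.
This is dealt with in Sections~\ref{sect-conn} and~\ref{sect-rect}. We use
iterated gap filling, an idea from Semmes's proof of quasiconvexity (see
\cite[Theorem~17.1]{Ch}) which was developed by Bate--Li~\cite{BL} and
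Eriksson-Bique~\cite{EB}. The extension theorem is proved in
Section~\ref{sect-ext} and the examples are given in Section~\ref{sect-ex}.

\section{Upper gradients and Newtonian spaces}

The measure $\mu$ is the completion of a Borel measure which is positive and
finite on balls. On $\Xhat$ we use the completion of the Borel measure
$A\mapsto\mu(A\cap X)$, also denoted $\mu$. The measure on $X$ is \emph{Radon},
i.e.\ inner regular with respect to compact sets, if and only if $X$ is
measurable in $\Xhat$. This holds in each of the cases (a)--(d), and then
$\mu(\Xhat\setm X)=0$.

Curves are compact and rectifiable and, unless stated otherwise, nonconstant and
parameterized by arc length on $[0,l_\ga]$. A Borel function $g\ge0$ is an
\emph{upper gradient} of $u$ if
\begin{equation}\label{eq-ug}
 |u(\ga(0))-u(\ga(l_\ga))|\le\int_\ga g\,ds
\end{equation}
for all curves $\ga$, the left-hand side being $\infty$ if one of its terms is
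infinite. A property holds for \emph{$p$-almost every curve} if there is a Borel
function $0\le\rho\in L^p$ such that it holds whenever
$\int_\ga\rho\,ds<\infty$. If \eqref{eq-ug} holds for $p$-almost every curve,
then $g$ is a \emph{$p$-weak upper gradient}.

The space $D^p$ consists of the everywhere defined measurable functions having an
upper gradient in $L^p$, and $\Np=D^p\cap L^p$. The minimal $p$-weak upper
gradient of $u\in D^p$ is denoted $g_u$, and
$\|u\|_{\Np}^p=\int(|u|^p+g_u^p)\,d\mu$. The capacity $C_p^X(E)$ is the infimum
of $\|u\|^p_{\Np(X)}$ over all $u$ with $u=1$ on $E$. A function is
\emph{quasicontinuous} if it is real-valued and continuous when restricted to the
complements of open sets of arbitrarily small capacity.

We use the following facts from \cite{BBbook} and \cite{HKST}. A $p$-almost
every curve has zero length in a given null set and avoids a given set of zero
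capacity. Functions in $D^p$ which agree a.e.\ agree q.e.\ and have the same
minimal $p$-weak upper gradient. The Poincar\'e inequality remains valid for
$p$-weak upper gradients. If $\rho_j\to0$ in $L^p$, then a subsequence satisfies
$\int_\ga|\rho_j|\,ds\to0$ for $p$-almost every $\ga$ (Fuglede's lemma).
Lebesgue's differentiation theorem holds under local doubling
\cite[Theorem~3.9]{BBsemi}.

\begin{lem}\label{lem-pt}
Let $V\subset\Xhat$ be an open neighbourhood of $\hat x$ such that the doubling
property and the $p$-Poincar\'e inequality hold within $V\cap X$, and let
$0\le g\in L^p(V\cap X)$ be Borel. Then there are a ball $\Bhat\subset V$
containing $\hat x$ and a Borel function $h\ge0$ on $B=\Bhat\cap X$ such that
\begin{equation}\label{eq-weak}
 \lim_{t\to\infty}t^p\mu(\{h>t\})=0,
\end{equation}
and such that every bounded measurable $v$ with upper gradient $g$ in $V\cap X$
satisfies
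\begin{equation}\label{eq-pt}
 |v(x)-v(y)|\le d(x,y)(h(x)+h(y))
\end{equation}
for all $x,y\in B$ outside a null set depending on $v$.
\end{lem}

\begin{proof}
Take $\Bhat$ of sufficiently small radius $r$ and put
$h(x)^p=C\sup_{s\le4\lambda r}\fint_{B(x,s)}g^p\,d\mu$. The usual telescoping
argument \cite[Theorem~3.2]{HaKo} gives \eqref{eq-pt} at the Lebesgue points
of~$v$. The weak type estimate for the maximal function gives
$t^p\mu(\{h>t\})\le C'\int_{\{g>ct\}}g^p\,d\mu$, and hence \eqref{eq-weak}.
\end{proof}

For an open set $\Om\subset X$ and a Borel function $g:\Om\to[0,\infty]$, let
\[
 d_g(x,y)=\inf_\ga\int_\ga g\,ds,\qquad x,y\in\Om,
\]
where $\ga$ ranges over the (possibly constant) curves \emph{in $\Om$} from $x$
to $y$, and $\inf\varnothing=\infty$. For $F\subset\Om$ and $k<\infty$, the
function $\min\{d_g(\,\cdot\,,F),k\}$ has $g$ as an upper gradient.

\section{Connecting points by curves}\label{sect-conn}

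\emph{In this section and the next, $\mu$ is Radon, it is locally doubling and
supports a local $p$-Poincar\'e inequality on the open set $\Om\subset X$, and
$g:\Om\to[1,\infty]$ is a Borel function in $L^p\loc(\Om)$.}

\medskip

We say that $d_g$ is \emph{countably Lipschitz} if almost all of $\Om$ is covered
by countably many measurable sets $A_m$ such that $d_g\le L_md$ on
$A_m\times A_m$ for some constants $L_m$.

\begin{prop}\label{prop-eq}
The following are equivalent:
\begin{enumerate}
\item[\rm(i)] every function on $\Om$ with upper gradient $g$ is measurable;
\item[\rm(ii)] $d_g(\,\cdot\,,F)$ is measurable for every compact $F\subset\Om$;
\item[\rm(iii)] $d_g$ is countably Lipschitz.
\end{enumerate}
If they hold, and $B$ and $h$ are given by Lemma~\ref{lem-pt} with
$V\cap X\subset\Om$, then there is a null set $N$ such that
\begin{equation}\label{eq-dg}
 d_g(x,y)\le d(x,y)(h(x)+h(y))\qquad\text{for all }x,y\in B\setm N.
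\end{equation}
\end{prop}

To produce curves in $\Om$, we allow jumps but confine them to a compact set. Let
$K\subset\Om$ be compact, let $\cJ$ be a set of pairs of distinct points in $K$,
called \emph{jumps}, and let $c:\cJ\to(0,\infty)$ satisfy $c\ge d$. A
\emph{chain} is a finite concatenation of curves in $\Om$ and jumps. Its
\emph{weight} is the sum of $\int_\ga g\,ds$ over its curves plus \emph{twice}
the sum of $c$ over its jumps.

\begin{lem}\label{lem-fill}
If every $(x,y)\in\cJ$ is joined by a chain of weight at most $c(x,y)$, then
$d_g(x,y)\le c(x,y)$ for all $(x,y)\in\cJ$.
\end{lem}

\begin{proof}
Start with the jump $(x,y)$, put $c_0=c(x,y)$, and repeatedly replace each jump
by a chain as in the assumption. After $k$ steps, the integrals of $g$ over the
curves add up to at most $c_0$, and the sum of $c$ over the jumps is at most
$2^{-k}c_0$.

We parameterize on $[0,c_0]$, letting each jump $(a,b)$ occupy an open interval
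of length $c(a,b)$. Since $g\ge1$, the chain replacing it fits into this interval
with its curves traversed at unit speed. Any remaining time is spent at rest.
Since $c\ge d$, step $k$ gives a $1$-Lipschitz map defined outside the current
jump intervals and extending the previous map. Together these maps are defined
a.e., and they extend to a $1$-Lipschitz map $\ga:[0,c_0]\to\Xhat$. At each of
the remaining times, the value of $\ga$ is a limit of end points of jumps, and so
belongs to $K$. Thus $\ga$ lies in $\Om$. As the remaining times form a null set,
$\int_\ga g\,ds\le c_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-eq}]
(i)$\Rightarrow$(ii) Apply (i) to the truncations of $d_g(\,\cdot\,,F)$.

(ii)$\Rightarrow$(iii) Let $B$ and $h$ be as in Lemma~\ref{lem-pt}, let $t\ge1$,
and let $K\subset\{x\in B:h(x)\le t\}$ be a compact set equal to the support of
$\mu|_K$. Countably many such sets cover almost all of $\Om$. Let $\cJ$ consist
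of all pairs of distinct points in $K$, with $c=3td$.

Fix $(x,y)\in\cJ$ and a small $\eps>0$. Put
$F=\{z\in K:d(z,x)\le\eps\}$ and $v=\min\{d_g(\,\cdot\,,F),c(x,y)\}$. Both $F$
and $K\cap B(y,\eps)$ have positive measure, so \eqref{eq-pt} provides
$y'\in K\cap B(y,\eps)$ with $v(y')\le2t(d(x,y)+2\eps)<c(x,y)$. Hence some curve
from $F$ to $y'$ has $\int_\ga g\,ds\le2t(d(x,y)+3\eps)$. Adding at most one jump
at each end gives a chain from $x$ to $y$ of weight at most
$2td(x,y)+18t\eps\le c(x,y)$. By Lemma~\ref{lem-fill}, $d_g\le3td$ on
$K\times K$.

(iii)$\Rightarrow$(i) A function with upper gradient $g$ is real-valued and
Lipschitz on each $A_m$ having more than one point.

Finally, choose a countable dense subset of each $A_m$. Apply \eqref{eq-pt} to
the functions $\min\{d_g(z,\,\cdot\,),k\}$, with $z$ in these subsets and
$k=1,2,\ldots$\,. Let $N$ be the union of the exceptional sets and
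$\Om\setm\bigcup_mA_m$. If $x,y\in B\setm N$ and $x\in A_m$, then letting
$z\to x$ within $A_m$ and $k\to\infty$ gives \eqref{eq-dg}.
\end{proof}

In the complete case, the connection between measurability and analytic sets
used in the next proof goes back to
J\"arvenp\"a\"a--J\"arvenp\"a\"a--Rogovin--Rogovin--Shanmugalingam~\cite{JJRRS}.

\begin{prop}\label{prop-dst}
If {\rm(b)} or {\rm(c)} in Theorem~\ref{thm-main} holds, then $d_g$ is countably
Lipschitz.
\end{prop}

\begin{proof}
Extend $g$ to a nonnegative Borel function on $\Xhat$, and let $F\subset\Om$ be
compact and $a>0$. Since $g\ge1$, we have $d_g(x,F)<a$ if and only if
$x=\ga(l)$ for some $l\in[0,a]$ and some $1$-Lipschitz map $\ga:[0,a]\to\Xhat$
with
\[
 \ga(0)\in F,\qquad\int_0^lg(\ga(t))\,dt<a\qquad\text{and}\qquad
 \ga([0,a])\subset\Om .
\]
The pairs $(\ga,l)$ form a Polish space. The first two conditions are Borel
(for the second, use a monotone class argument in $g$). The third is $G_\delta$
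in case (b) and coanalytic in case (c). Thus $\{d_g(\,\cdot\,,F)<a\}$ is analytic
in case (b) and $\mathbf\Sigma^1_2$ in case (c). Analytic sets are universally
measurable \cite[Theorem~21.10]{Ke}, so Proposition~\ref{prop-eq}\,(ii) holds in
both cases.
\end{proof}

\section{Rectifiable spaces}\label{sect-rect}

For rectifiable spaces, the same conclusion holds however irregular the null set
$\Xhat\setm X$ is.

\begin{prop}\label{prop-rect}
If $X$ is rectifiable, then $d_g$ is countably Lipschitz.
\end{prop}

The Poincar\'e inequality cannot be applied to path distances here, since they
are not yet known to be measurable. We use it only for Lipschitz functions, to
find $n$ independent directions, and then rely on the following lemma. It is a
simple relative of the estimates of De Philippis--Rindler~\cite{DR} and
Bate--Weigt~\cite{BW}.

\begin{lem}\label{lem-rigid}
Let $D\subset\R^n$ be a ball of radius $r$ and $v:D\to[0,1]$ be measurable.
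Assume that $|\int v\nabla\varphi\,dy|\le\delta r^n$ for all
$\varphi\in C_0^\infty(D)$ with $|\nabla\varphi|\le1$. Then
$\fint_D|v-v_D|^2\,dy\le C_n\sqrt\delta$.
\end{lem}

\begin{proof}
We may assume that $r=1$ and $\delta>0$. By Bogovski\u\i's theorem~\cite{Bo},
there is $\Psi\in W_0^{1,2}(D;\R^n)$ with $\dvg\Psi=v-v_D$ and
$\|\Psi\|_{W^{1,2}}\le C$. For $t>0$, Lipschitz truncation (see \cite{DMS}) gives
a $Ct$-Lipschitz map $\Psi_t$ which vanishes on $\partial D$ and satisfies
$|\{\Psi_t\ne\Psi\}|\le Ct^{-2}$. By H\"older's inequality,
$\|\nabla(\Psi-\Psi_t)\|_{L^1}\le C/t$. By approximation, the assumption applies
to the components of $\Psi_t/(Ct)$. Hence
\[
 \int_D|v-v_D|^2\,dy=\int_Dv\dvg\Psi\,dy\le Ct\delta+C/t,
\]
and we take $t=\delta^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-rect}]
Shrinking $\Om$ increases $d_g$. By the Lindel\"of property, we may therefore
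assume that $\mu(\Om)<\infty$, that $g\in L^p(\Om)$, and that the doubling
property and the $p$-Poincar\'e inequality hold within $\Om$. It suffices to
consider one compact set $K\subset\Om$ and a $\La$-Lipschitz map
$\Phi:\Om\to\R^n$ such that $|\Phi(x)-\Phi(y)|\ge d(x,y)$ on $K$ and
$\Phi_*(\mu|_K)=w\,dy$, with $w>0$ on $\Phi(K)$.

We identify $K$ with $\Phi(K)$, extend functions on $K$ by zero, and write
$D(x,r)$ for Euclidean balls. For $x\in K$ we have $K\cap D(x,r)\subset B(x,r)$
and $K\cap B(x,r)\subset D(x,\La r)$. So for a.e.\ $x\in K$ and all small $r$,
\begin{equation}\label{eq-vol}
 \mu(B(x,r))\le C(n,\La)w(x)r^n.
\end{equation}

\emph{Step 1. Independent vector fields.}
Let $\cS$ consist of those
$(v,\omega,\rho)\in L^p(K)\times L^p(K;\R^n)\times L^p(\Om)$, with $\rho\ge0$,
for which $p$-almost every curve $\ga$ in $\Om$ satisfies
\[
 \biggl|v(\ga(t))-v(\ga(s))-\int_s^t\omega(\ga)\cdot(\Phi\circ\ga)'\,d\tau\biggr|
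 \le\int_s^t\rho(\ga)\,d\tau
\]
for a.e.\ pair $s<t$ in $\ga^{-1}(K)$. The spaces are taken with respect to
$\mu$, and the condition does not depend on the Borel representatives. The set
$\cS$ is a convex cone, and it is closed by Fuglede's lemma. By the Hahn--Banach
theorem and separability, there are $f_j$, $T_j$ and $a_j$ in the corresponding
dual spaces such that $(v,\omega,\rho)\in\cS$ if and only if
\begin{equation}\label{eq-dual}
 \int_K(f_jv+T_j\cdot\omega)\,d\mu\le\int_\Om a_j\rho\,d\mu,\qquad j=1,2,\ldots.
\end{equation}
As $(0,0,\rho)\in\cS$ for all $\rho\ge0$, we have $a_j\ge0$.

We claim that the vectors $T_j(x)$ span $\R^n$ for a.e.\ $x\in K$. If not, there
is a measurable $\omega$ which is orthogonal to all $T_j$, has unit length on a
set $A\subset K$ of positive measure, and vanishes elsewhere. By
\eqref{eq-dual}, $(0,\omega,0)\in\cS$. Differentiation shows that
$\omega(\ga)\cdot(\Phi\circ\ga)'=0$ a.e.\ on $p$-almost every curve. Given
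$\eps>0$, choose a unit vector $\xi$ for which
$A'=\{x\in A:|\omega(x)-\xi|<\eps\}$ has positive measure. Then
$\ell=\xi\cdot\Phi$ has the $p$-weak upper gradient
$\La(\eps\chi_{A'}+\chi_{\Om\setm A'})$. Let $x\in A'$ be a $\mu$-density point
of $A'$ and a Lebesgue point of $w$, and let $B=B(x,r)$. As $r\to0$, the
Poincar\'e inequality and \eqref{eq-vol} give
\[
 c_nw(x)r^{n+1}\le\int_{D(x,r)}|\xi\cdot y-\ell_B|\,w\,dy
 \le\int_B|\ell-\ell_B|\,d\mu\le C(\eps+o(1))w(x)r^{n+1},
\]
with $C$ independent of $x$ and $\eps$. This is impossible for small $\eps$.

\emph{Step 2. Growth of sublevel sets.}
Call a measurable function $v:K\to\R$ \emph{admissible} if
$|v(y)-v(z)|\le d_g(y,z)$ for all $y,z\in K$. Fix such a $v$, together with
$x\in K$, $s\in\R$ and $L,r>0$, and put $\tilde v=\min\{1,(v-s)_+/(Lr)\}$ on $K$.
Let $\varphi\in C_0^\infty(D(x,r))$ with $|\nabla\varphi|\le1$, and define
\[
 \psi=(\varphi\circ\Phi)\,\bigl(1-\dist(\,\cdot\,,B(x,r))/r\bigr)_+
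 \quad\text{on }\Om.
\]
Then $\psi$ is $(\La+1)$-Lipschitz, $|\psi|\le r$, $\psi=0$ outside $B(x,2r)$ and
$\psi=\varphi$ on $K$.

Let $\ga$ be a curve in $\Om$ with $\int_\ga g\,ds<\infty$. On $\ga^{-1}(K)$, the
function $\tilde v\circ\ga$ is a $(Lr)^{-1}$-Lipschitz function of
$\int_0^tg(\ga)\,d\tau$. It therefore extends to an absolutely continuous
$V:[0,l_\ga]\to[0,1]$ with $|V'|\le g(\ga)/(Lr)$. Also,
$(\psi\circ\ga)'=\nabla\varphi(\ga)\cdot(\Phi\circ\ga)'$ a.e.\ on $\ga^{-1}(K)$.
The product rule for $(\psi\circ\ga)V$ now shows that
\[
 \Bigl(\varphi\tilde v,\ \tilde v\nabla\varphi,\
 \bigl(g/L+(\La+1)\chi_{\Om\setm K}\bigr)\chi_{B(x,2r)}\Bigr)\in\cS .
\]
Using \eqref{eq-dual} for $\pm\varphi$, we get
\begin{align*}
 \biggl|w(x)T_j(x)\cdot\int\tilde v\nabla\varphi\,dy\biggr|
 &\le\int_{D(x,r)}|wT_j-w(x)T_j(x)|\,dy\\
 &\quad+\int_{B(x,2r)}\Bigl(r|f_j|+\frac{a_jg}{L}
   +(\La+1)a_j\chi_{\Om\setm K}\Bigr)\,d\mu .
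\end{align*}
The functions $T_j$, $f_j$, $a_j$ and $a_jg$ are $\mu$-integrable. Lebesgue's
differentiation theorem, \eqref{eq-vol} and Step~1 thus yield, for a.e.\
$x\in K$ and all small $r$,
\[
 \biggl|\int\tilde v\nabla\varphi\,dy\biggr|
 \le\Bigl(\frac{C(x)}{L}+\eta(x,r)\Bigr)r^n,
 \qquad\text{where }\lim_{r\to0}\eta(x,r)=0.
\]
The bounds $C(x)<\infty$ and $\eta(x,r)$ are measurable in $x$, and they do not
depend on $v$, $s$, $L$ or $\varphi$.

Put $\kappa=2^{-n-3}$ and $\theta_{x,r}(E)=|E\cap D(x,r)|/|D(x,r)|$. By
Lemma~\ref{lem-rigid}, there are measurable sets $G_1\subset G_2\subset\cdots$,
independent of $v$ and covering almost all of $K$, such that for $x\in G_m$,
$r\le2/m$ and $L=m$,
\[
 \theta_{x,r}(K)\ge1-\kappa\qquad\text{and}\qquad
 \fint_{D(x,r)}|\tilde v-\tilde v_{D(x,r)}|^2\,dy<\frac\kappa2 .
\]
After discarding null sets, every point of $G_m$ is a Lebesgue density point of
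$G_m$. The second inequality prevents the sets $\{\tilde v=0\}$ and
$\{\tilde v=1\}$ from both occupying a proportion $\kappa$ of the ball. So, with
level sets taken in $K$,
\begin{equation}\label{eq-grow}
 \theta_{x,r}(\{v\le s\})\ge\kappa\quad\Longrightarrow\quad
 \theta_{x,r}(\{v\le s+mr\})\ge1-2\kappa .
\end{equation}

\emph{Step 3. A Lipschitz estimate.}
Let $x,y\in G_m$ with $0<|x-y|\le1/m$, and let $v$ be admissible and
approximately continuous at $x$ and $y$. Put $r=2|x-y|$ and let $\eps>0$. For
large $k$ we have $\theta_{x,2^{-k}r}(\{v\le v(x)+\eps\})\ge\kappa$. Since
$2^{-n}(1-2\kappa)\ge\kappa$, we can apply \eqref{eq-grow} successively with the
radii $2^{-k}r,2^{1-k}r,\ldots,r$. Doing the same for $-v$ at $y$ gives
\[
 \theta_{x,r}(\{v\le v(x)+\eps+2mr\})\ge1-2\kappa,\qquad
 \theta_{y,r}(\{v\ge v(y)-\eps-2mr\})\ge1-2\kappa .
\]
Both balls contain $D(x,r/2)$ and $4\kappa<2^{-n}$, so the two sets meet. Letting
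$\eps\to0$ shows that
\begin{equation}\label{eq-lip}
 v(y)-v(x)\le8m|x-y|.
\end{equation}

\emph{Step 4. Filling the gaps.}
Let $\cJ$ consist of the pairs $(x,y)$ for which $x,y\in G_m$ and
$0<|x-y|\le1/m$ for some $m$. Put $c(x,y)=9m|x-y|$, using the least such $m$. Fix
$(x,y)\in\cJ$. For $z\in K$, let $v(z)$ be the minimum of $c(x,y)$ and the
infimum of the weights of all chains from $x$ to $z$. Then $v(x)=0$ and
$|v(z)-v(z')|\le d_g(z,z')$. Because jumps are allowed, $v$ is locally Lipschitz
on every $G_k$. It is therefore measurable, and approximately continuous at every
point of $\bigcup_kG_k$. By \eqref{eq-lip}, $v(y)<c(x,y)$, so $x$ and $y$ are
joined by a chain of weight less than $c(x,y)$.

Lemma~\ref{lem-fill} now shows that $d_g(x,y)\le9m\La d(x,y)$ whenever
$x,y\in G_m$ and $|x-y|\le1/m$. Splitting each $G_m$ into pieces of small
diameter completes the proof.
\end{proof}

\section{Isometric extensions to $\Xhat$}\label{sect-ext}

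Theorem~\ref{thm-main} is the case $Y=\Omhat$ of the following result. No
uniformity of the constants is required.

\begin{thm}\label{thm-ext}
Let $Y\subset\Xhat$ be open and $\Om=Y\cap X$. Assume that each point of $Y$ has
an open neighbourhood $V$ such that the doubling property and the $p$-Poincar\'e
inequality hold within $V\cap X$. Assume also one of {\rm(a)--(d)} in
Theorem~\ref{thm-main}.
\begin{enumerate}
\item[\rm(i)] If $0\le g\in L^p(Y)$ is Borel, then $p$-almost every curve $\ga$
in $Y$ with end points in $\Om$ satisfies
\begin{equation}\label{eq-reroute}
 d_g(\ga(0),\ga(l_\ga))\le\int_\ga g\,ds .
\end{equation}
\item[\rm(ii)] Every $u\in D^p(\Om)$ is the restriction of a function
$\uhat\in D^p(Y)$ with $g_\uhat=g_u$ a.e.
\end{enumerate}
\end{thm}

\begin{proof}
(i) It is enough to prove \eqref{eq-reroute} for $1+jg$, $j=1,2,\ldots$, and then
divide by $j$. So assume instead that $1\le g\in L^p\loc(Y)$. By
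Propositions~\ref{prop-eq}, \ref{prop-dst} and~\ref{prop-rect}, we can cover $Y$
by countably many balls $\Bhat\subset Y$ for which \eqref{eq-weak} and
\eqref{eq-dg} hold.

Fix one of them. Since $\mu$ is Radon, there are $t_k\ge1$ and compact sets
$F_k\subset\{x\in B\setm N:h(x)\le t_k\}$ such that
$t_k^p\mu(\Bhat\setm F_k)\le2^{-kp}$. Then
\[
 \rho_\Bhat=\sum_{k=1}^\infty t_k\chi_{\Bhat\setm F_k}\in L^p(Y),
\]
and $F_\Bhat=\bigcup_i\bigcap_{k\ge i}F_k$ has full measure in $\Bhat$.

Let $\ga$ be a curve in $\Bhat$ with end points in $F_\Bhat$ and
$\int_\ga\rho_\Bhat\,ds<\infty$. For large $k$, the closed set $T=\ga^{-1}(F_k)$
contains $0$ and $l_\ga$. For each component $(a,b)$ of $[0,l_\ga]\setm T$,
\eqref{eq-dg} provides a curve in $\Om$ from $\ga(a)$ to $\ga(b)$ whose
$g$-integral, and hence length, is at most $3t_k(b-a)$. Replace $\ga|_{[a,b]}$ by
this curve, traversed at constant speed. The result is a $3t_k$-Lipschitz curve
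in $\Om$. It agrees with $\ga$ on $T$, and so has speed at most $1$ a.e.\ on $T$.
Thus
\[
 d_g(\ga(0),\ga(l_\ga))\le\int_\ga g\,ds+3\int_\ga t_k\chi_{\Bhat\setm F_k}\,ds .
\]
The last term tends to zero as $k\to\infty$, which proves \eqref{eq-reroute} for
this $\ga$.

Now, $p$-almost every curve $\ga$ in $Y$ has finite integrals of $g$ and of all
the $\rho_\Bhat$, and has zero length in all the sets $\Bhat\setm F_\Bhat$. Let
$\ga$ be such a curve, with end points in $\Om$. We can choose an increasing
sequence $(s_i)_{i\in\Z}$ in $(0,l_\ga)$, with limits $0$ and $l_\ga$, such that
each $\ga|_{[s_i,s_{i+1}]}$ is of the type just considered. Replace it by a curve
in $\Om$ whose $g$-integral is larger by at most $2^{-|i|}\eps$. The new curves
have finite total length because $g\ge1$. Together with the points $\ga(0)$ and
$\ga(l_\ga)$ they therefore form a curve in $\Om$, with $g$-integral at most
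$\int_\ga g\,ds+3\eps$. This proves (i).

(ii) Take a Borel representative of $g_u$ and a Borel function
$0\le\rho_0\in L^p(\Om)$ such that all $g_j=g_u+\rho_0/j$ are upper gradients of
$u$. Extend $g_u$ and $\rho_0$ to nonnegative Borel functions on $Y$. By (i),
there is a Borel function $\rho\in L^p(Y)$, with $\rho\ge g_1$ and $\rho=\infty$
on $Y\setm\Om$, such that \eqref{eq-reroute} holds for all $g_j$ whenever
$\int_\ga\rho\,ds<\infty$ and the end points lie in $\Om$.

Call a curve in $Y$ \emph{good} if $\int_\ga\rho\,ds<\infty$. Subcurves and
concatenations of good curves are good, and a good curve lies in $\Om$ at almost
every time. Letting $j\to\infty$, we see that $u$ is finite at the points of
$\Om$ on a good curve $\ga$, and that
\begin{equation}\label{eq-good}
 |u(\ga(s))-u(\ga(t))|\le\int_s^tg_u(\ga)\,d\tau
 \qquad\text{if $s<t$ and }\ga(s),\ga(t)\in\Om.
\end{equation}
Put $\uhat=u$ in $\Om$. If $x\in Y\setm\Om$ is the end point of a good curve, let
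$\uhat(x)$ be the limit of $u$ along the part of that curve which lies in $\Om$.
The limit exists by \eqref{eq-good}. Applying \eqref{eq-good} to a concatenation
shows that it is independent of the curve. At the remaining points put $\uhat=0$.

The function $\uhat$ is measurable since $\mu(Y\setm\Om)=0$. By \eqref{eq-good},
it satisfies \eqref{eq-ug} with $g_u$ on every good curve. Hence
$\uhat\in D^p(Y)$ and $g_\uhat\le g_u$ a.e. The reverse inequality follows by
restriction.
\end{proof}

The next corollary should be compared with Proposition~4.9 and Remark~4.10 in
\cite{BB}. There, quasicontinuity is obtained when $X$ is $p$-path open in
$\Xhat$, and the existence of extensions with finite norm is left open in
general.

\begin{cor}
Assume that $\mu$ is locally doubling and supports a local $p$-Poincar\'e
inequality, and that one of {\rm(a)--(d)} holds with $\Om=X$. Then there is an
open set $Y$, with $X\subset Y\subset\Xhat$, such that restriction maps $\Np(Y)$
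onto $\Np(X)$ and preserves norms, and $C_p^X(E)=C_p^Y(E)$ for all $E\subset X$.
Every $u\in\Np(X)$ is quasicontinuous and $C_p^X$ is an outer capacity. Under
semilocal assumptions one can take $Y=\Xhat$.
\end{cor}

\begin{proof}
Let $Y$ be the union of all open $V\subset\Xhat$ such that both properties hold
within $V\cap X$, and apply Theorem~\ref{thm-ext}. The space $Y$ is locally
complete and separable. By Eriksson-Bique--Poggi-Corradini~\cite{EP}, on such
spaces all Newtonian functions are quasicontinuous and the capacity is outer.
Both conclusions pass to $X$ because the capacities agree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-rem}]
Since $X$ is rectifiable, (ii)$\Rightarrow$(iii) follows from
Theorem~\ref{thm-main}, and (iii)$\Rightarrow$(i) is clear. Assume (i). Then
restriction is a bounded bijection between the Banach spaces of equivalence
classes, and hence $\|f\|_{\Np(\R^n)}\le C\|f\|_{\Np(X)}$ for all
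$f\in\Np(\R^n)$.

Fix a real-valued $f\in\Np(\R^n)$ and a compactly supported Lipschitz function
$\eta\ge0$, and put $f_k=\eta\dist(f,k^{-1}\Z)$. In either space,
$\dist(f,k^{-1}\Z)$ has the same minimal $p$-weak upper gradient as $f$. The
product rule along curves then gives $|g_{f_k}-\eta g_f|\le g_\eta/k$ a.e. Apply
the norm inequality to $f_k$ and let $k\to\infty$ to obtain
\[
 \int\eta^pg_{f,\R^n}^p\,d\mu\le C^p\int\eta^pg_{f,X}^p\,d\mu .
\]
As $\eta$ is arbitrary, $g_{f,\R^n}\le Cg_{f,X}$ a.e. The Poincar\'e inequality
on $\R^n$ thus implies one on $X$ for all functions in $\Np(X)$, and this
suffices by \cite[Lemma~2.6]{BBL}.
\end{proof}

\section{Counterexamples}\label{sect-ex}

The two examples below prove Theorem~\ref{thm-counter}. Both use Bernstein's
method of transfinite recursion. Recall that a Polish space has at most
$\mathfrak c=2^{\aleph_0}$ compact subsets, and that each uncountable one has
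cardinality $\mathfrak c$. To get functions in $\Np$, restrict the Lipschitz
functions below to a ball.

\begin{example}\label{ex-plane}
Let $0<\theta\le\pi/4$ and $e_\pm=(\cos\theta,\pm\sin\theta)$, and write points
in $\R^2$ as $x=x_+e_++x_-e_-$. Call a compact set $P\subset\R^2$ \emph{oblique}
if it is uncountable and both coordinates $x_\pm$ are injective on it.

List, in order type $\mathfrak c$, all compact subsets of $\R$ of positive
measure and all oblique sets. We construct $A\subset\R$ recursively. For a set of
the first kind, add to $A$ one of its points which has not been forbidden. For an
oblique set, choose one of its points with neither coordinate yet in $A$, and
forbid both coordinates. Fewer than $\mathfrak c$ numbers have been used at each
stage, so this is possible. Then $A$ has full outer measure, and
\[
 X=\{x:x_+\in A\text{ or }x_-\in A\}
\]
contains no oblique set. By Fubini's theorem, $X$ has full outer measure. So
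$\mu(E\cap X)=|E|$, for Borel sets $E\subset\R^2$, defines a globally doubling
measure on $X$. The completion is $\R^2$ with Lebesgue measure.

\emph{The Poincar\'e inequality.}
Let $B$ be a disc, and let $u$ and its upper gradient $g$ be integrable on
$B\cap X$. Choose Borel functions $U$ and $G$ on $B$ which agree with them on
$B\cap X$ outside a Lebesgue null set. Consider the lines parallel to $e_+$ on
which $|U(y)-U(z)|\le\int_{[y,z]}G\,ds$ for a.e.\ $y,z\in B$. By Fubini's
theorem, their parameters $x_-$ form a measurable set, which contains $A$ up to a
null set. Hence almost all lines parallel to $e_+$ have this property, and
similarly for $e_-$. So $U\in W^{1,1}(B)$ and $|\nabla U\cdot e_\pm|\le G$, which
gives $|\nabla U|\le G/\sin\theta$. Thus $X$ supports a global $1$-Poincar\'e
inequality with $\lambda=1$ and constant $C/\sin\theta$.

\emph{The gradients.}
Let $\ga$ be a curve in $X$, with coordinates $\ga_\pm$. If $\ga_+'\ga_-'\ne0$ on
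a set of positive measure, then both $\ga_\pm$ are injective on some compact set
of positive measure, whose image is oblique. Hence $\ga'$ is parallel to $e_+$ or
$e_-$ a.e. The function $u(x)=x\cdot(0,1)$ therefore has the upper gradient
$\sin\theta$ on $X$, while $g_\uhat=1$ on $\R^2$. In particular, $A_0$ in
\eqref{eq-old} must grow at least linearly with the Poincar\'e constant. By
Theorem~\ref{thm-main}\,(a), $X$ is nonmeasurable.

\emph{Measurability of functions.}
Let $f$ have a locally integrable upper gradient $g$ on $X$. Measurability is a
local question, so we may assume that $g$ is a Borel function in $L^1(\R^2)$. Let
$H$ be the sum of its Hardy--Littlewood maximal function and its one-dimensional
maximal functions in the directions $e_\pm$. Then $H$ is measurable and finite
a.e. Nearby points $x,y\in X$, at distance $r$, lie on lines contained in $X$. If
these lines are not parallel, they cross within distance $C_\theta r$ of $x$ and
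$y$. If they are parallel and distinct, then Fubini's theorem and the full outer
measure of $A$ give a segment in $X$ joining them within that distance, on which
$g$ has integral at most $C_\theta rH(x)$. In all cases
$|f(x)-f(y)|\le C_\theta r(H(x)+H(y))$, and so $f$ is measurable.
\end{example}

The second example is a subset of full measure in a variant of the spaces of
Laakso~\cite{La}.

\begin{example}\label{ex-laakso}
Let $\Sigma=\{-1,1\}^{\{1,2,\ldots\}}$, with the uniform product measure $\nu$.
For $c\in\Sigma$, let $c^j$ be $c$ with its $j$th digit changed. The \emph{class}
of $c$ consists of the sequences differing from $c$ in finitely many digits. Put
$W_j=2^{-j}(2\Z+1)$ and $\psi_j=\dist(\,\cdot\,,W_j)\le2^{-j}$, and define
\[
 \Pi(x,c)=\bigl(x,(c_j\psi_j(x_1))_{j=1}^\infty\bigr)\in\R^2\times\ell^\infty,
 \qquad x\in\R^2,\ c\in\Sigma .
\]
Equip $Y=\Pi(\R^2\times\Sigma)$ with the maximum of the Euclidean and
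$\ell^\infty$ distances, and with $\mu=\Pi_*(dx\times\nu)$. This is a proper
space. Each sheet $\Pi(\R^2\times\{c\})$ is isometric to $\R^2$, and the only
identifications are $\Pi(x,c)=\Pi(x,c^j)$ for $x_1\in W_j$.

Given $z=\Pi(x,c)$ and $r>0$, let
\[
 Q=x+(-r,r)^2,\quad J=\{j:\psi_j(x_1)<r\},\quad
 \Sigma_J=\{c':c'_j=c_j\text{ for }j\notin J\}.
\]
Directly from the definition of the metric,
\begin{equation}\label{eq-box}
 \Pi^{-1}(B(z,r))\subset Q\times\Sigma_J\subset\Pi^{-1}(B(z,3r)).
\end{equation}
If $k\ge0$ is the least integer with $2^{-k}\le r$, then $J$ contains all $j>k$
and at most four other indices. Hence $\mu(B(z,r))$ is comparable to
$r^2\min\{r,1\}$, and $\mu$ is globally doubling.

\emph{Construction of $X$.}
We use countably many types of closed sets, called \emph{tracks}, each type being
parameterized by $(y,c)\in\R\times\Sigma$:
\[
 \Pi(\R\times\{y\}\times\{c\}),\qquad\Pi(\{y\}\times\R\times\{c\}),\qquad
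 \Pi([w-8^{-j},w+8^{-j}]\times\{y\}\times\{c,c^j\}).
\]
There is one type of the last kind for each $j$ and each $w\in W_j$. We call its
members \emph{switches of level $j$}. We select tracks so that
\begin{enumerate}
\item[(1)] the selected tracks belong to distinct classes, and so are disjoint;
\item[(2)] for each type, the selected parameters meet every compact subset of
$\R\times\Sigma$ of positive measure;
\item[(3)] every uncountable compact subset of $\Sigma$ contains a point whose
class is not used by any selected track.
\end{enumerate}
To do this, list the requirements in (2) and (3) in order type $\mathfrak c$. At
each stage, use or reserve a class not considered before. This is possible since
classes are countable, while the compact sets involved, projected to $\Sigma$ in
case (2), have cardinality $\mathfrak c$. For $m\ge1$, let
\[
 U_m=\bigcup_{j=1}^\infty\{t\in\R:\psi_j(t)<4^{-j-m}\}\quad\text{and}\quad
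 K_m=\{\Pi(x,c):x_1,x_2\notin U_m\}.
\]
The set $U_m$ is open and dense, and $|U_m\cap[i,i+1]|\le4^{-m}$ for $i\in\Z$.
Thus $K_m$ is closed and contains no curve, and $X_0=\bigcup_mK_m$ has full
measure. Note that $K_m$ meets no switch of level $j>2m$. Let $X$ be the union of
$X_0$ and the selected tracks. Then $\Xhat=Y$ and $\mu|_X$ is Radon.

\emph{The Poincar\'e inequality.}
Let $u$ and its upper gradient $g$ be integrable on $B(z,3r)\cap X$. Let $U$ and
$G$ be Borel representatives of $u\circ\Pi$ and $g\circ\Pi$ on
$Q\times\Sigma_J$. By (2), the Fubini argument in Example~\ref{ex-plane} applies
to each type of track. The first two types show that $U(\,\cdot\,,c)\in
W^{1,1}(Q)$, with $|\partial_iU|\le G$, for a.e.\ $c$. The switches show that for
a.e.\ $(y,c)$, all $j\in J$ and all $w\in W_j\cap I$, where $I=(x_1-r,x_1+r)$,
\[
 |U(s,y,c)-U(t,y,c^j)|\le\int_s^wG(\tau,y,c)\,d\tau+\int_w^tG(\tau,y,c^j)\,d\tau
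\]
for a.e.\ $s<w<t$ close to $w$. So the absolutely continuous representatives of
$U(\,\cdot\,,y,c)$ and $U(\,\cdot\,,y,c^j)$ agree on $W_j\cap I$. For $j\in J$,
each point of $I$ lies within $\delta_j=\min\{2r,2^{1-j}\}$ of $W_j\cap I$. With
$U^j(x,c)=U(x,c^j)$ and norms in $L^1(Q\times\Sigma_J)$, it follows that
\[
 \|U-U^j\|\le4\delta_j\|G\|,\qquad\text{where }\sum_{j\in J}\delta_j\le10r .
\]
Averaging over one digit at a time, we see that the mean $\overline U(x)$ of
$U(x,\,\cdot\,)$ over $\Sigma_J$ satisfies $\|U-\overline U\|\le20r\|G\|$. The
Euclidean Poincar\'e inequality on the sheets shows that $\overline U$ is within
$Cr\|G\|$ of a constant. By \eqref{eq-box} and doubling, $X$ supports a global
$1$-Poincar\'e inequality with $\lambda=3$.

\emph{Every curve $\ga$ in $X$ lies in one selected track.}
The set of all $c$ for which $\Pi(x,c)$ lies on $\ga$ and outside $X_0$ for some
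$x$ is analytic, and all its classes are used. An uncountable analytic set
contains a Cantor set, so by (3) this set is countable. Thus $\ga$ is covered by
the sets $K_m$ and countably many selected tracks $O_i$.

Let $T$ consist of those $t\in(0,l_\ga)$ which have no neighbourhood mapped into
one selected track. It is relatively closed. Since the tracks are closed and
disjoint, the closure of each component of $(0,l_\ga)\setm T$ is mapped into one
track. Suppose that $T\ne\varnothing$. By Baire's theorem, there is an open
interval $I'\subset(0,l_\ga)$ meeting $T$ such that $\ga(T\cap I')$ lies in one
$O_i$ or in one $K_m$. Each component of $I'\setm T$ has an end point in
$T\cap I'$. In the first case we therefore get $\ga(I')\subset O_i$, a
contradiction.

In the second case, the tracks corresponding to these components meet $K_m$, and
so none is a switch of level greater than $2m$. Fix $j>2m$. Each of these tracks
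has a well-defined $j$th digit. So does each point of $\ga(T\cap I')$, since
$\psi_j(x_1)>0$ there. This defines a digit for every $t\in I'$. It is locally
constant, because near $T$ it is the sign of the continuous nonvanishing
coordinate $c_j\psi_j(x_1)$. Hence it is constant on $I'$. As this holds for all
$j>2m$, the tracks in question belong to one class, and by (1) they coincide.
Since $K_m$ contains no curve, $I'\setm T$ is dense in $I'$. So $\ga(I')$ lies in
one track, which is again a contradiction. Thus $T=\varnothing$, proving the
claim.

\emph{The gradients.}
On each track, $x_1$ or $x_2$ is constant. Hence $u=x_1+x_2$ has the upper
gradient $1$ on $X$. On $Y$ it is $\sqrt2$-Lipschitz, and Fubini's theorem for
the diagonal lines in the sheets shows that $g_\uhat=\sqrt2$ a.e.

\emph{The capacities.}
Fix $a\notin U_1$ and let
\[
 S=\{\Pi(a,y,c):y\in[0,1]\setm U_1\text{ and the class of $c$ is not used}\}
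 \subset K_1 .
\]
This is a null set which meets no curve in $X$, and so
$\|\chi_S\|_{\Np(X)}=0$ and $C_p^X(S)=0$. By (3), the parameters $(y,c)$
appearing in $S$ have positive outer measure. Fubini's theorem for horizontal
segments then shows that $C_p^Y(S)>0$. An extension of $\chi_S$ in $\Np(Y)$ would
vanish a.e., and hence $C_p^Y$-q.e., so there is none.

Finally, let $\Om\supset S$ be open in $X$, and let $f\in\Np(X)$ equal $1$ on
$\Om$. The function $\hat f\in\Np(Y)$ provided by \eqref{eq-old} equals $1$ a.e.,
and hence q.e., in the open set $\Omhat\supset S$. Taking $A_0\ge1$, we get
$C_p^X(\Om)\ge A_0^{-p}C_p^Y(S)$, and so $C_p^X$ is not outer. If $\chi_S$ were
continuous on the complement of an open set $\Om'$, then $S\cup\Om'$ would be
open, with capacity $C_p^X(\Om')$. Thus $\chi_S$ is not quasicontinuous.
\end{example}

The following case is not decided by our results.

\begin{openprob}
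Is the conclusion of Theorem~\ref{thm-main} provable in ZFC for all Borel sets
$X\subset\Xhat$, without rectifiability?
\end{openprob}

\end{document}
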